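\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{An Exact Reduction to Kronecker Product Structure in Linear Instrumental Variables Regression}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many weak-instrument robust tests in the linear instrumental variables model, including the leading subvector tests, require the reduced-form estimator to have a Kronecker product covariance matrix. We show that this structure can be produced rather than assumed. For an arbitrary covariance matrix, we construct a randomized transformation that preserves the mean of the estimator and gives it exact Kronecker structure. Every test that is valid in the Gaussian homoskedastic model then has correct asymptotic size under general heteroskedasticity, with unchanged critical values. The variance of the moment conditions is inflated by a relative amount of order $\min\{\delta,(\delta^2/\lambda)^{1/3}\}$, where $\delta$ is the distance from Kronecker structure and $\lambda$ is the concentration parameter. We prove that no such transformation attains a better order. As applications, we obtain fully robust versions of the conditional subvector Anderson-Rubin test and of the subvector likelihood ratio test. They require no pretest and no search over nuisance parameters, and they lose nothing asymptotically under Kronecker structure. The second is efficient under strong identification. The randomization can be removed at the price of an arbitrarily small reduction in level.
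\end{abstract}

\section{Introduction}

Inference on one coefficient in a linear instrumental variables (IV) regression is difficult when other coefficients may be weakly identified. Much is known when the covariance matrix of the reduced-form estimator is a Kronecker product (KP), as it is under conditional homoskedasticity. Guggenberger, Kleibergen, Mavroeidis, and Chen (2012, GKMC) show that the subvector Anderson-Rubin (AR) test can use fewer degrees of freedom than the projection test of Dufour and Taamouti (2005). Guggenberger, Kleibergen, and Mavroeidis (2019, GKM19) lower its critical values by conditioning. Kleibergen (2021) provides a subvector likelihood ratio (LR) test that is efficient under strong identification. The recent proposals of Londschien and B\"uhlmann (2026) and Hoekstra and Windmeijer (2026) also rely on KP structure.

Without that structure, one can turn to two-step methods such as those of Chaudhuri and Zivot (2011) or the AR/AR and AR/QLR1 tests of Andrews (2017). These search over a confidence set for the nuisance parameters. Inoue, Jord\`a, and Kuersteiner (2025) state a chi-square bound for the robust subvector AR statistic under their own assumptions, but that bound fails on the class of covariance matrices allowed here; see Comment 3 to Theorem \ref{t1}.

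The work closest to ours is Guggenberger, Kleibergen, and Mavroeidis (2024, GKM24). They select between a version of the GKM19 test and the AR/AR test according to whether the covariance matrix appears to be an approximate Kronecker product (AKP). At any fixed covariance matrix that is not a KP, however close to one, their test eventually equals AR/AR. Their proof also needs one rejection region to be nested in the other. They leave open the corresponding construction for the efficient LR test.

This paper gives a single device that makes all KP-based tests robust. It changes the data and leaves the test alone. Given a normal reduced-form estimator with any covariance matrix, we produce a new matrix with the same mean that is exactly normal given an observed KP covariance matrix. There are three results.

First, the transformation is nearly free in both regimes that the literature emphasizes (Theorem \ref{t1}). It inflates the variance of the moment conditions by a relative amount of order
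\begin{equation}
L(\delta,\lambda):=\min\{\delta,(\delta^2/\lambda)^{1/3}\}, \label{L}
\end{equation}
where $\delta$ measures the distance from KP structure and $\lambda$ the strength of identification. In particular, the cost vanishes under strong identification even far from KP structure. The construction does not need to know $\lambda$.

Second, the order (\ref{L}) is optimal, jointly in $\delta$ and $\lambda$, among all transformations with this exactness property (Theorem \ref{t2}).

Third, with nonnormal errors and an estimated covariance matrix, every KP-based test applied to the transformed data has correct asymptotic size (Theorem \ref{t3}). It can also be combined with any other robust test through a selection rule, with no nesting condition. This yields a fully robust and efficient version of Kleibergen's test, either alone or combined with AR/QLR1, and so answers the question raised in GKM24.

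Several ingredients are familiar. Adding noise to pass from one normal experiment to another is classical (Hansen and Torgersen, 1974), as is using a first-stage sample to obtain an exact law in a second stage (Stein, 1945). Splitting a normal observation into independent parts is the data fission of Tian and Taylor (2018), Rasines and Young (2023), and Leiner et al.\ (2025). What is new is a KP upper bound on the covariance matrix that is almost tight along the structural error, a stopping rule that locates that direction at the least possible cost, and the matching lower bound.

The results have limits. When identification is weak and the covariance matrix is far from a KP, the transformation discards information, and we do not claim that the resulting tests dominate those of Andrews (2017) there. Theorem \ref{t3} allows switching to those tests in that case. The paper is theoretical and reports no simulations.

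Section \ref{s2} constructs the reduction in the Gaussian model and proves its optimality. Section \ref{s3} treats feasible tests, and Section \ref{s4} concludes. All proofs are in the Appendix.

Notation: $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, $\preceq$ is the positive semidefinite order, and $a\wedge b:=\min\{a,b\}$. For $A\in\R^{k\times p}$, $s_1(A)\geq\dots\geq s_p(A)$ are the square roots of the eigenvalues of $A'A$. For a random matrix, $X\sim N(M,\Sigma)$ means $vec(X)\sim N(vec(M),\Sigma)$. A KP is a matrix $G\otimes H$ with $G\in\R^{p\times p}$ and $H\in\R^{k\times k}$ positive definite (pd). For $\Sigma\in\R^{kp\times kp}$ and $b\in\R^p$ we write $\Sigma(b):=(b\otimes I_k)'\Sigma(b\otimes I_k)$, which is the variance of $Xb$.

\section{Reduction to Kronecker Product Structure}\label{s2}

Consider the model
\begin{equation}
y=Y\beta+W\gamma+\varepsilon,\qquad Y=Z\Pi_Y+V_Y,\qquad W=Z\Pi_W+V_W, \label{model}
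\end{equation}
with $n$ observations, $k$ instruments, $\beta\in\R^{m_Y}$, $\gamma\in\R^{m_W}$, and $k>m_W\geq1$. The hypothesis of interest is $H_0:\beta=\beta_0$.

Let $T\in\R^{n\times p}$ denote either $(y-Y\beta_0,W)$ or $(y,Y,W)$, with reduced form $T=Z\Pi+V$. Define
\[
X_n:=n^{1/2}(Z'Z)^{-1}Z'T,\qquad M_n:=n^{1/2}\Pi .
\]
Under $H_0$ we have $M_nb=0$, where $b=(1,-\gamma')'$ for the first choice of $T$ and $b=(1,-\beta_0',-\gamma')'$ for the second.

In this section we work in the Gaussian model
\begin{equation}
X\sim N(M,\Sigma),\qquad M\in\R^{k\times p},\quad p\geq2, \label{gauss}
\end{equation}
with $\Sigma$ known and pd. The efficiently weighted AR criterion is
\[
AR(b):=(Xb)'\Sigma(b)^{-1}Xb,\qquad b\neq0 .
\]
If $\Sigma=G\otimes H$, then (\ref{gauss}) is the classical model with homoskedastic normal errors, known reduced-form error variance $G$, and fixed instruments satisfying $(Z'Z/n)^{-1}=H$.\medskip

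\textbf{Definitions.} A \emph{level $\alpha$ KP test} of $M\in\mathcal M_0$ is a measurable function $\varphi(x,K)\in[0,1]$ such that $E\varphi(X,K)\leq\alpha$ whenever $K$ is a KP, $M\in\mathcal M_0$, and $X\sim N(M,K)$.

A \emph{KP reduction} is a possibly randomized rule that maps $(X,\Sigma)$ to a pair $(\wt X,K)$, where $K$ is a KP and, for every $M$,
\begin{equation}
\wt X\mid K\ \sim\ N(M,K). \label{red}
\end{equation}

By conditioning on $K$, $\varphi(\wt X,K)$ has level $\alpha$ in (\ref{gauss}) for every level $\alpha$ KP test and every KP reduction.

A crude reduction picks a fixed KP $K\succeq\Sigma$ and adds $N(0,K-\Sigma)$ noise. Its loss of efficiency does not go away as the instruments become strong. The construction below uses a small pilot to place almost all of the noise in directions that do not affect $Xb$ at the true $b$.\medskip

\textbf{Step 1 (standardization).} Let $\Sigma_{jl}$ denote the $k\times k$ blocks of $\Sigma$. Put $G_0:=(\mathrm{tr}\,\Sigma_{jl})_{j,l}$, and let $H_0$ be the multiple of $\sum_j\Sigma_{jj}$ for which $(G_0\otimes H_0)^{-1}\Sigma$ has smallest eigenvalue one. Write its largest eigenvalue as $1+\delta$. Then $\delta=\delta(\Sigma)$ is continuous in $\Sigma$, and it is zero if and only if $\Sigma$ is a KP. In that case we return $(\wt X,K)=(X,\Sigma)$.

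Otherwise we replace $X$ by $H_0^{-1/2}XG_0^{-1/2}$ and undo this change at the end. The change preserves KP structure and only reparametrizes the argument of $AR$. For the rest of this section we therefore assume
\begin{equation}
I_{kp}\preceq\Sigma\preceq(1+\delta)I_{kp},\qquad \delta>0. \label{sand}
\end{equation}
No other property of $G_0$ and $H_0$ is used in Theorems \ref{t1} and \ref{t2}.\medskip

\textbf{Step 2 (pilot).} Simulate an independent matrix-valued Brownian bridge $B_t^\circ$ with covariance function $(s\wedge t-st)\Sigma$, and put $X_t:=tX+B^\circ_t$. This path behaves like the partial sums of the sample up to the fraction $t$. Let $\eta:=\delta/(2+2\delta)$ and $\mathcal E:=\{1,\frac12,\frac14,\dots\}$. Let $\wh e$ be the smallest $e\in\mathcal E$ for which
\begin{equation}
s_{p-1}(X_{\eta e})\geq(\eta/e)^{1/2}, \label{stop}
\end{equation}
with $\wh e:=1$ if there is none. Almost surely only finitely many $e$ satisfy (\ref{stop}). Put $\tau:=\eta\wh e$, and let $\wh b$ be a measurably chosen unit vector that minimizes $\|X_\tau b\|$.\medskip

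\textbf{Step 3 (completion).} With $\rho:=\delta(1+1/\wh e)$, define
\begin{equation}
\wh G:=I_p+\rho(I_p-\wh b\,\wh b'),\qquad \wh H:=\Sigma(\wh b)+\wh e\,(\Sigma(\wh b)-I_k). \label{GH}
\end{equation}
Lemma \ref{l1} shows that $\wh G\otimes\wh H\succeq\Sigma$. Given everything generated so far, draw $N\sim N(0,(\wh G\otimes\wh H-\Sigma)/(1-\tau))$ and return
\begin{equation}
\wt X:=\frac{X-X_\tau}{1-\tau}+N,\qquad K:=\frac{\wh G\otimes\wh H}{1-\tau}. \label{out}
\end{equation}
Denote the AR criterion of the transformed data by $\wt{AR}(b):=(\wt Xb)'K(b)^{-1}\wt Xb$. Unlike $AR(b)$, it is a ratio of two quadratic forms in $b$.

\begin{theorem}\label{t1}
Suppose that $(\ref{gauss})$ and $(\ref{sand})$ hold with $\delta\leq\bar\delta$. Let $M$ be arbitrary, $\lambda:=s_{p-1}(M)^2$, and $L:=L(\delta,\lambda)$, where $L(\delta,0):=\delta$.

$(a)$ The rule $(\ref{out})$ is a KP reduction.

$(b)$ For a constant $C$ that depends only on $k$, $p$, and $\bar\delta$,
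\[
E\sup_{\|b\|=1}\frac{\|K(b)-\Sigma(b)\|+\|\wt Xb-Xb\|^2}{(1+\|Mb\|)^2}\leq CL .
\]

$(c)$ For each $c>0$ and a constant $C_c$ that depends only on $c$, $k$, $p$, and $\bar\delta$,
\[
E\sup_{b\neq0}\big|\wt{AR}(b)\wedge c-AR(b)\wedge c\big|\leq C_cL^{1/2}.
\]
\end{theorem}

\textbf{Comments.} 1. At the true $b$ we have $Mb=0$, so part (b) bounds the inflation of the variance of the moment conditions. Part (c) holds under the null and under all alternatives. Because it is uniform in $b$, it carries over to minima and min-max values of the criterion, and hence to subvector, overidentification, and LR statistics.

2. The rate comes from the following trade-off. The pilot and the slack in $\wh H$ each cost a fraction of order $\delta\wh e$. The squared error of $\wh b$ is of order $1/(\tau\lambda)$, and $\wh G$ magnifies it by about $\delta/\wh e$. The total is of order $\delta\wh e+1/(\wh e^{\,2}\lambda)$, and (\ref{stop}) balances these two terms. Truncating the grid $\mathcal E$ in computations does not affect part (a).

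3. The noise $N$ cannot be omitted, because a KP upper bound on $\Sigma$ is not conservative by itself. Take $k=p=m_W+1$ and $M=m_W^{1/2}\,\mathrm{diag}(0,1,\dots,1)$, so that $H_0$ holds with $\gamma=0$. Let
\[
X-M=2^{-1/2}\sum_{j=2}^p z_j(\iota_1\iota_j'+\iota_j\iota_1'),
\]
where the $\iota_j$ are the coordinate vectors and the $z_j$ are i.i.d.\ $N(0,1)$. The covariance matrix is a projection, so $\Sigma\preceq I_{kp}$. The eigenvalues of $X$ are $m_W^{1/2}$ and $\{m_W^{1/2}\pm(m_W+2\sum_jz_j^2)^{1/2}\}/2$. Hence $s_p(X)^2/m_W\to_p1-\sqrt3/2$ as $m_W\to\infty$. The GKMC test based on $K=I_{kp}$ compares $s_p(X)^2$ with a $\chi^2_1$ quantile, so its null rejection probability tends to one.

The same is true for the pd matrix $(1-\epsilon)\Sigma+\epsilon I_{kp}$ if $\epsilon\to0$ quickly enough. For that matrix $\inf_bAR(b)\geq s_p(X)^2$, so the robust subvector AR statistic also violates the $\chi^2_{k-m_W}$ bound.

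\subsection{Optimality of the reduction}

Assume $k\geq p-1$. For any KP reduction, define the relative change in the variance of the moment conditions and its worst case by
\begin{align*}
\Delta(b)&:=\|\Sigma(b)^{-1/2}K(b)\Sigma(b)^{-1/2}-I_k\|,\\
\mathcal R(\lambda)&:=\sup\{E_M[\Delta(b)\wedge1]:\ \|b\|=1,\ Mb=0,\ s_{p-1}(M)^2\geq\lambda\}.
\end{align*}
By Theorem \ref{t1}(b), our reduction has $\mathcal R(\lambda)\leq CL(\delta,\lambda)$ for all $\lambda$ simultaneously. For a lower bound, $\delta$ must reflect a real departure from KP structure. Let $\mathrm{cond}(\cdot)$ denote the ratio of the largest to the smallest eigenvalue.\medskip

\noindent\textbf{Assumption NK:} There are $a>0$ and orthonormal vectors $b_0,v\in\R^p$ such that, with $b_s:=b_0\cos s+v\sin s$,
\[
\ln\mathrm{cond}\big(\Sigma(b_0)^{-1}\Sigma(b_s)\big)\geq a\delta s\qquad\text{for }0\leq s\leq a .
\]

\begin{theorem}\label{t2}
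Suppose that $(\ref{sand})$ holds with $\delta\leq\bar\delta$ and that Assumption NK holds. There is a constant $c_0>0$, depending only on $a$ and $\bar\delta$, such that every KP reduction satisfies
\[
\mathcal R(\lambda)\geq c_0L(\delta,\lambda)\qquad\text{for every }\lambda>0 .
\]
\end{theorem}

\textbf{Comments.} 1. Assumption NK holds for some $a$ unless the matrices $\Sigma(b)$ are all proportional. Indeed, if they are not, the smooth map $b\mapsto\Sigma(b)/\det\Sigma(b)^{1/k}$ has a nonzero derivative somewhere on the sphere. With independent observations the blocks $\Sigma_{jl}$ are symmetric, and proportionality then implies KP structure by polarization. The exponent $1/3$ is therefore sharp for \emph{every} form of conditional heteroskedasticity that is not a KP.

2. For $k\geq2$ and $\Sigma=I_{kp}+\delta(\iota_1\iota_1'\otimes\iota_1\iota_1')$, Assumption NK holds with $a$ depending only on $\bar\delta$: take $b_0=(\iota_1+\iota_2)/\sqrt2$ and $v=(\iota_1-\iota_2)/\sqrt2$. The dependence of (\ref{L}) on $\delta$ is thus also sharp.

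3. Any transformation that preserves the level of all KP tests of all hypotheses must satisfy (\ref{red}). To see this, fix $M$ and a bounded $f(x,K)$ that has mean zero under $N(M,K)$ for each $K$. For small $\epsilon$, both $\alpha+\epsilon f$ and $\alpha-\epsilon f$ are level $\alpha$ KP tests of $\{M\}$, which forces $E_Mf(\wt X,K)=0$. Theorem \ref{t2} therefore covers every universal transformation. It does not restrict methods tailored to one test.

\section{Subvector Testing with an Unrestricted Covariance Matrix}\label{s3}

We now drop normality and knowledge of the covariance matrix. The dimensions $k$ and $p$ are fixed. Let $\mathcal F$ be a set of data generating processes (DGPs) for (\ref{model}), let $\wh\Sigma_n$ be a positive semidefinite estimator of the variance of $vec(X_n)$, and let $h_n\to0$ be positive constants. The asymptotic size of a test is the $\limsup$ of its largest rejection probability over the null DGPs in $\mathcal F$.\medskip

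\noindent\textbf{Assumption G:} Along every sequence of DGPs in $\mathcal F$ there are nonrandom matrices $\Sigma_n$, with eigenvalues in a fixed compact subset of $(0,\infty)$, such that $\wh\Sigma_n-\Sigma_n=o_p(h_n)$. Moreover, on a possibly enlarged probability space, there are $\zeta_n\sim N(0,\Sigma_n)$ with $X_n-M_n-\zeta_n=o_p(h_n^{1/2})$.\medskip

Assumption G places no restriction on $\Pi_Y$, $\Pi_W$, or $\gamma$. It holds for a sufficiently slowly decreasing $h_n$ whenever a central limit theorem and consistency of $\wh\Sigma_n$ hold uniformly over $\mathcal F$ and the eigenvalue bounds are met. It thus accommodates time series and clustered data.

For i.i.d.\ data, Section \ref{aG} verifies it for the usual heteroskedasticity-robust $\wh\Sigma_n$ and $h_n=h_0/\ln n$, with any $h_0>0$. The conditions are that, for fixed $\nu\in(0,1]$ and $B<\infty$,
\begin{equation}
\begin{gathered}
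EZ_iV_i'=0,\qquad E\|V_i\otimes Z_i\|^{2+\nu}\leq B,\qquad E\|Z_i\|^{4+2\nu}\leq B,\\
EZ_iZ_i'\succeq B^{-1}I_k,\qquad E(V_iV_i'\otimes Z_iZ_i')\succeq B^{-1}I_{kp}.
\end{gathered}\label{iid}
\end{equation}
These correspond to the AKP parameter space of GKM24 with the AKP restriction removed.\medskip

\textbf{The feasible reduction.} Independently of the sample, draw $U$ uniformly from the symmetric matrices with $I_{kp}\preceq U\preceq2I_{kp}$, and then draw $S\mid U\sim N(0,U)$. Put
\begin{equation}
\Sigma_n^*:=\wh\Sigma_n+h_nU,\qquad X_n^*:=X_n+h_n^{1/2}S . \label{jit}
\end{equation}
Apply Steps 1--3 to $(X_n^*,\Sigma_n^*)$ and call the result $(\wt X_n,K_n)$. The vanishing perturbation (\ref{jit}) turns weak convergence into convergence in total variation, so the tests need not satisfy any continuity condition. Let $AR_n$ and $\wt{AR}_n$ denote the criteria computed from $(X_n,\wh\Sigma_n)$ and $(\wt X_n,K_n)$.

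We call a sequence of DGPs an \emph{AKP sequence} if the distance from $\Sigma_n$ to the set of KPs tends to zero.

\begin{theorem}\label{t3}
Suppose that Assumption G holds.

$(a)$ If $\varphi$ is a level $\alpha$ KP test of $M\in\mathcal M_0$, then $\varphi(\wt X_n,K_n)$ has asymptotic size at most $\alpha$ for the hypothesis $M_n\in\mathcal M_0$.

$(b)$ Let $\psi_n$ be any test of that hypothesis, based on the sample, with asymptotic size at most $\alpha$. For any measurable functions $\omega_n$ with values in $[0,1]$, the test
\[
\omega_n(\Sigma_n^*)\,\varphi(\wt X_n,K_n)+(1-\omega_n(\Sigma_n^*))\,\psi_n
\]
has asymptotic size at most $\alpha$.

$(c)$ Along every AKP sequence, and along every sequence with $s_{p-1}(M_n)\to\infty$,
\[
\sup_{b\neq0}\big|\wt{AR}_n(b)\wedge c-AR_n(b)\wedge c\big|\to_p0\qquad\text{for every }c>0 .
\]
\end{theorem}

\textbf{Comments.} 1. Part (a) is not specific to subvectors. It applies equally to Moreira's (2003) conditional LR test and to the eigenvalue tests of rank and of overidentifying restrictions.

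2. In part (b) one may take $\psi_n$ to be AR/AR or AR/QLR1, on a parameter space where these are valid, and $\omega_n(\Sigma)=1\{\delta(\Sigma)\leq\delta_0\}$ for a \emph{fixed} $\delta_0>0$. The KP test is then used on a neighborhood of KP structure that does not shrink. No counterpart of the nesting condition in GKM24 (their Assumption RP) is needed, and neither test has its level reduced.\medskip

For the applications, write each test as rejecting when $D_n>0$, where $D_n$ is the statistic minus its critical value. We call two tests \emph{asymptotically equivalent} if $D_n\wedge1-D_n'\wedge1\to_p0$. They then reach the same decision with probability tending to one, provided that no limit law of $D_n'$ has an atom at zero.

\subsection{The subvector AR test}

Take $T=(y-Y\beta_0,W)$ and write $K_n=G\otimes H$. Let $\kappa_1\geq\dots\geq\kappa_p$ be the eigenvalues of $G^{-1}\wt X_n'H^{-1}\wt X_n$, so that $\kappa_p=\min_b\wt{AR}_n(b)$. The test rejects if
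\begin{equation}
\kappa_p>c_{1-\alpha}(\kappa_1). \label{AR}
\end{equation}
Here $c_{1-\alpha}$ is any continuous function on $[0,\infty)$ that tends to $\chi^2_{k-m_W,1-\alpha}$ at infinity and makes (\ref{AR}) a level $\alpha$ KP test. The constant $\chi^2_{k-m_W,1-\alpha}$ of GKMC always qualifies; Section \ref{aC} recalls the short proof. The conditional critical values of GKM19 qualify for $\alpha\in\{1\%,5\%,10\%\}$ and $k-m_W\leq20$ by their Corollary 4, whose proof is partly numerical.

\begin{corollary}\label{cAR}
Under Assumption G, the test $(\ref{AR})$ has the following properties.

$(a)$ Its asymptotic size is at most $\alpha$.

$(b)$ Along AKP sequences, it is asymptotically equivalent to the same test computed from $X_n$ and any consistent KP estimator of $\Sigma_n$. With the GKM19 critical values, this includes the AR$_{AKP,\alpha}$ test of GKM24.

$(c)$ If the smallest singular value of $n^{1/2}\Pi_W$ diverges, it is asymptotically equivalent to the efficiently weighted test that rejects when $\min_bAR_n(b)>\chi^2_{k-m_W,1-\alpha}$.

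$(d)$ Its power tends to one along every sequence with $s_p(M_n)\to\infty$.
\end{corollary}

\subsection{The subvector LR test}

Let $m_Y=1$ and $T=(y,Y,W)$, and define $\kappa_1,\dots,\kappa_p$ as above. Put
\[
LR:=\inf_\gamma\wt{AR}_n\big((1,-\beta_0,-\gamma')'\big)-\kappa_p .
\]
The infimum is again a smallest eigenvalue. The test of Kleibergen (2021) compares $LR$ with Moreira's (2003) critical value function for $k-m_W$ instruments, evaluated at $\kappa_{p-1}-LR$. That function is bounded and continuous and tends to $\chi^2_{1,1-\alpha}$ at infinity. We take from Kleibergen (2021) the result that this is a level $\alpha$ KP test of $H_0$.

\begin{corollary}\label{cLR}
Under Assumption G, the subvector LR test computed from $(\wt X_n,K_n)$ has the following properties.

$(a)$ Its asymptotic size is at most $\alpha$.

$(b)$ Along AKP sequences, it is asymptotically equivalent to the same test computed from $X_n$ and any consistent KP estimator of $\Sigma_n$.

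$(c)$ If the smallest singular value of $n^{1/2}(\Pi_Y,\Pi_W)$ diverges, it is asymptotically equivalent to the efficient test that rejects when
\[
\inf_\gamma AR_n\big((1,-\beta_0,-\gamma')'\big)-\min_bAR_n(b)>\chi^2_{1,1-\alpha}.
\]
\end{corollary}

\textbf{Comment.} With $T=(y,Y,W)$ the transformation does not depend on $\beta_0$. It is carried out once, and confidence sets for all coefficients then follow from the homoskedastic formulas.

\subsection{Removing the randomization}

We aggregate over the auxiliary draws by Markov's inequality, as Meinshausen, Meier, and B\"uhlmann (2009) do for sample splits. Fix $0<\alpha'<\alpha$ and a level $\alpha'$ KP test $\varphi$. Let $\bar\varphi_n:=E[\varphi(\wt X_n,K_n)\mid\text{sample}]$, which can be evaluated to any accuracy by repeating the transformation.

\begin{corollary}\label{cND}
Under Assumption G, the nonrandomized test $1\{\bar\varphi_n\geq\alpha'/\alpha\}$ has asymptotic size at most $\alpha$. If, along some sequence, $\varphi(\wt X_n,K_n)$ agrees with a nonrandomized test $\psi_n$ with probability tending to one, then so does $1\{\bar\varphi_n\geq\alpha'/\alpha\}$.
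\end{corollary}

\textbf{Comment.} The equivalences in Corollaries \ref{cAR} and \ref{cLR} thus carry over at level $\alpha'$, subject to the proviso on atoms, and $\alpha'$ may be arbitrarily close to $\alpha$. When $L$ is not small, however, a ratio $\alpha'/\alpha$ near one makes the test conservative.

\section{Conclusion}\label{s4}

The linear IV model with a general covariance matrix reduces exactly to the homoskedastic model. The smallest possible cost of doing so is of order $\min\{\delta,(\delta^2/\lambda)^{1/3}\}$. Any valid test developed under homoskedasticity therefore has a fully robust counterpart.

Two questions remain. We have determined the order of the cost but not the best constant, which matters in practice because $\lambda^{-1/3}$ decays slowly. It is also open how best to choose the switching threshold $\delta_0$ when identification is weak.

\appendix
\section{Appendix}

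Sections \ref{a1} and \ref{a2} prove the two theorems for the Gaussian model. Section \ref{aG} verifies Assumption G for i.i.d.\ data. Sections \ref{a3} and \ref{aC} prove the results of Section \ref{s3}.

\subsection{Proof of Theorem \ref{t1}}\label{a1}

\subsubsection{Technical lemmas}

\begin{lemma}\label{l1}
The matrices in $(\ref{GH})$ satisfy $I_k\preceq\wh H\preceq(1+2\delta)I_k$ and $\wh G\otimes\wh H\succeq\Sigma$.
\end{lemma}

\noindent\textbf{Proof.} Write $\Sigma=I_{kp}+A$, so that $0\preceq A\preceq\delta I_{kp}$. Then $\wh H=I_k+(1+\wh e)A(\wh b)$, which gives the first claim.

Let $P:=\wh b\,\wh b'\otimes I_k$ and $Q:=I_{kp}-P$. Apply the inequality $\|x+z\|^2\leq(1+\wh e)\|x\|^2+(1+1/\wh e)\|z\|^2$ to $x=A^{1/2}Pu$ and $z=A^{1/2}Qu$, for arbitrary $u$. This gives
\[
A\preceq(1+\wh e)PAP+(1+1/\wh e)QAQ\preceq(1+\wh e)\,\wh b\,\wh b'\otimes A(\wh b)+\rho Q .
\]
Adding $P+Q$ and using $I_k\preceq\wh H$, we obtain
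\[
\Sigma\preceq\wh b\,\wh b'\otimes\wh H+(1+\rho)(I_p-\wh b\,\wh b')\otimes I_k\preceq\wh G\otimes\wh H.\qquad\square
\]

The process $B_t:=X_t-tM$ is centered Gaussian with covariance function $(s\wedge t)\Sigma$. It is therefore a Brownian motion, and $X=M+B_1$. Put
\[
e_*:=\min\{1,(\delta\lambda)^{-1/3}\},\qquad\text{so that}\quad L=\delta e_* .
\]
We write $x\lesssim z$ if $x\leq Rz$ for a random variable $R$ that does not depend on $b$ and whose moments of every order are bounded in terms of $k$, $p$, and $\bar\delta$. By H\"older's inequality, such bounds may be added and multiplied.

\begin{lemma}\label{l2}
Almost surely, only finitely many $e\in\mathcal E$ satisfy $(\ref{stop})$. Furthermore,
\[
e_*\lesssim\wh e\lesssim e_*,\qquad L\lesssim\tau\lesssim L,\qquad\|B_\tau\|^2\lesssim L .
\]
\end{lemma}

\noindent\textbf{Proof.} Let $\xi_e:=\|B_{\eta e}\|/(\eta e)^{1/2}$, which has the law of $\|B_1\|$. Define
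\[
\Xi:=1+\sum_{e\in\mathcal E}\Big(e^{1/2}+\min\{e/e_*,\,e_*/e\}^{1/2}\Big)\xi_e .
\]
The weights sum to at most an absolute constant, so $\Xi\lesssim1$ by Minkowski's inequality. Weyl's inequality for singular values gives
\begin{equation}
\big|(e/\eta)^{1/2}s_{p-1}(X_{\eta e})-(\eta\lambda e^3)^{1/2}\big|\leq e\,\xi_e\leq e^{1/2}(\Xi-1). \label{weyl}
\end{equation}
Condition (\ref{stop}) says that the first term on the left is at least one. By (\ref{weyl}), it fails for all sufficiently small $e$.

For the upper bound, note that (\ref{stop}) fails at $e=\wh e/2$. Hence $\eta\lambda(\wh e/2)^3\leq\Xi^2$. Because $\wh e\leq1$ and $\eta\geq\delta/(2+2\bar\delta)$, we get $\wh e\lesssim e_*$.

For the lower bound, suppose that $\wh e<e_*/2$. Then (\ref{stop}) holds at $\wh e$, while $\eta\lambda\wh e^{\,3}\leq\delta\lambda e_*^3/16\leq1/16$. By (\ref{weyl}), $\wh e^{\,1/2}\Xi\geq3/4$. In all cases, therefore, $\wh e\geq e_*/(2\Xi^2)$.

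The bounds on $\tau=\eta\wh e$ follow. Finally, $\xi_{\wh e}\leq\Xi\max\{\wh e/e_*,e_*/\wh e\}^{1/2}\lesssim1$, so that $\|B_\tau\|^2=\tau\xi_{\wh e}^2\lesssim L$. $\square$

\begin{lemma}\label{l3}
For all unit vectors $b$ with $b'\wh b\geq0$, we have $\|b-\wh b\|\lesssim e_*(1+\|Mb\|)$.
\end{lemma}

\noindent\textbf{Proof.} The claim is trivial if $e_*=1$ or $b=\wh b$, so assume otherwise. Then $L\lambda=e_*^{-2}$. Let $\theta\in(0,\pi/2]$ be the angle between $b$ and $\wh b$, so that $\|b-\wh b\|\leq\sqrt2\sin\theta$.

By the Courant-Fischer theorem, the span of $b$ and $\wh b$ contains a unit vector $u$ with $\|Mu\|\geq\lambda^{1/2}$. Its coefficients on $b$ and $\wh b$ are at most $1/\sin\theta$ in absolute value. Thus
\[
\lambda^{1/2}\sin\theta\leq\|Mb\|+\|M\wh b\|.
\]
From $\|X_\tau\wh b\|\leq\|X_\tau b\|$ we get $\|M\wh b\|\leq\|Mb\|+2\|B_\tau\|/\tau$. By Lemma \ref{l2} and $L\leq\bar\delta$,
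\[
\lambda^{1/2}\sin\theta\lesssim\|Mb\|+L^{-1/2}\lesssim L^{-1/2}(1+\|Mb\|).
\]
Now use $(L\lambda)^{-1/2}=e_*$. $\square$

\subsubsection{Completion of the proof}

\textbf{Part (a).} For each $e\in\mathcal E$, the event $\{\wh e=e\}$ is determined by the path up to time $t=\eta e$. On that event, so are $\wh b$ and $K$. The increment $X-X_t$ is independent of that part of the path and has law $N((1-t)M,(1-t)\Sigma)$.

Summing over the countably many values of $e$, we find that $(X-X_\tau)/(1-\tau)$ has law $N(M,\Sigma/(1-\tau))$ given the stopped path. The noise $N$ is well defined by Lemma \ref{l1}. Given the stopped path, it is independent of the increment and has variance $K-\Sigma/(1-\tau)$. Hence $\wt X\sim N(M,K)$ given the stopped path, and therefore given $K$.\medskip

\noindent\textbf{Part (b).} Let $b$ be a unit vector. Changing its sign if necessary, assume $b'\wh b\geq0$. Put $w:=1+\|Mb\|$ and $d:=\|b-\wh b\|$. By Lemmas \ref{l2} and \ref{l3},
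\[
\rho\lesssim\delta/e_*,\qquad \rho d^2\lesssim Lw^2,\qquad\delta d\lesssim Lw .
\]

We have $K(b)=(b'\wh Gb)\wh H/(1-\tau)$, with $1\leq b'\wh Gb\leq1+\rho d^2$ and $\tau\leq1/2$. With $A$ as in the proof of Lemma \ref{l1},
\[
\|\wh H-\Sigma(b)\|\leq\wh e\,\|A(\wh b)\|+\|A(\wh b)-A(b)\|\leq\delta\wh e+2\delta d .
\]
Consequently,
\begin{equation}
\|K(b)-\Sigma(b)\|\leq2(1+2\delta)(\rho d^2+\tau)+\delta\wh e+2\delta d\lesssim Lw^2. \label{Kb}
\end{equation}

Next, the mean cancels in
\[
\wt X-X=\frac{\tau B_1-B_\tau}{1-\tau}+N .
\]
The first term has squared norm $\lesssim L$ by Lemma \ref{l2}. The conditional variance of $N\wh b$ is $\wh eA(\wh b)/(1-\tau)\preceq2\delta\wh eI_k$, so $\|N\wh b\|^2\lesssim L$. The conditional variance of $vec(N)$ is at most $2\{(1+\rho)(1+2\delta)-1\}I_{kp}$, so $\|N\|^2\lesssim\delta/e_*$. Since $\|Nb\|\leq\|N\wh b\|+d\|N\|$,
\begin{equation}
\|\wt Xb-Xb\|^2\lesssim L+(\delta/e_*)e_*^2w^2\lesssim Lw^2. \label{Xb}
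\end{equation}
The random constants in (\ref{Kb}) and (\ref{Xb}) do not depend on $b$, which proves (b).\medskip

\noindent\textbf{Part (c).} Constants may now also depend on $c$. Let $R$ be a common random constant for (\ref{Kb}) and (\ref{Xb}). If $(1+c^{1/2})(RL)^{1/2}>1/2$, the supremum in (c) is at most $c\leq2c(1+c^{1/2})(RL)^{1/2}$. Assume from now on that the reverse inequality holds.

Both criteria are invariant to the scale of $b$. It suffices to consider unit vectors at which at least one of them is at most $c$. If $AR(b)\leq c$, then
\[
w\leq1+\|B_1\|+\{c(1+\delta)\}^{1/2}.
\]
If $\wt{AR}(b)\leq c$, then $\|\wt Xb\|^2\leq c(1+\delta+RLw^2)$ by (\ref{Kb}). Together with (\ref{Xb}), this gives
\[
w\leq1+\|B_1\|+\{c(1+\delta)\}^{1/2}+(1+c^{1/2})(RL)^{1/2}w ,
\]
and the last term is at most $w/2$. In both cases $w\lesssim1$.

It follows that $\|Xb\|\lesssim1$ and $\|\wt Xb-Xb\|\lesssim L^{1/2}$. Because $K(b)\succeq I_k$ and $\Sigma(b)\succeq I_k$, we also have
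\[
\|K(b)^{-1}-\Sigma(b)^{-1}\|\leq\|K(b)-\Sigma(b)\|\lesssim L .
\]
Hence $|\wt{AR}(b)-AR(b)|\lesssim L^{1/2}$ uniformly over these $b$. Taking expectations proves (c). $\square$

\subsection{Proof of Theorem \ref{t2}}\label{a2}

The idea is that a KP can match $\Sigma(b)$ only on a small range of $b$. An accurate $K$ therefore carries information about $b$, and that information is lost to $\wt X$.

Fix $r>\mathcal R(\lambda)$. It suffices to show that $r\geq c_0L(\delta,\lambda)$. Put
\[
s:=\frac{25r}{a\delta},\qquad s_0:=\min\{a,\tfrac12(1+\bar\delta)^{-1/2}\}.
\]
If $r>1/8$ or $s>s_0$, then $r\geq\delta\min\{1/(8\bar\delta),as_0/25\}$ and we are done. So assume $r\leq1/8$ and $s\leq s_0$.\medskip

\textbf{Two parameter values.} Choose $M_0$ with $M_0b_0=0$ and $s_1(M_0)=\dots=s_{p-1}(M_0)=2\lambda^{1/2}$. Define
\[
u:=\Sigma(b_s)^{-1}M_0b_s,\qquad\ell:=b_s\otimes u,\qquad vec(M_1):=vec(M_0)-\Sigma\ell .
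\]
Then $M_1b_s=M_0b_s-\Sigma(b_s)u=0$. Since $\|M_0b_s\|=2\lambda^{1/2}\sin s$,
\[
0<q:=\ell'\Sigma\ell=(M_0b_s)'\Sigma(b_s)^{-1}M_0b_s\leq4\lambda s^2 .
\]
Also $\|M_1-M_0\|^2\leq\ell'\Sigma^2\ell\leq(1+\delta)q\leq\lambda$, so $s_{p-1}(M_1)^2\geq\lambda$. Both $(M_0,b_0)$ and $(M_1,b_s)$ therefore enter the supremum that defines $\mathcal R(\lambda)$. Let $\pi_0$ and $\pi_1$ be the laws of $K$ under $M_0$ and $M_1$.\medskip

\textbf{The two laws are far apart.} By Markov's inequality,
\[
\pi_0(\Delta(b_0)\leq4r)\geq3/4,\qquad\pi_1(\Delta(b_s)\leq4r)\geq3/4 .
\]
These two events are disjoint. Indeed, $K(b_s)$ is a scalar multiple of $K(b_0)$ for any KP. On their intersection we would thus have
\[
\ln\mathrm{cond}\big(\Sigma(b_0)^{-1}\Sigma(b_s)\big)\leq2\ln\frac{1+4r}{1-4r}\leq24r<a\delta s,
\]
contrary to Assumption NK. The total variation distance between $\pi_0$ and $\pi_1$ is therefore at least $1/2$. By Pinsker's inequality, the Kullback-Leibler divergence satisfies $KL(\pi_1\|\pi_0)\geq1/2$.\medskip

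\textbf{The two laws are close.} The divergence between the two laws of $X$ is $q/2$. The data processing inequality, the chain rule, and (\ref{red}) give
\[
\frac q2\geq KL(\pi_1\|\pi_0)+\frac12E_{M_1}\big[\ell'\Sigma K^{-1}\Sigma\ell\big].
\]
We have $\ell'K\ell=u'K(b_s)u\leq(1+\Delta(b_s))q$. The Cauchy-Schwarz inequality then yields
\[
\ell'\Sigma K^{-1}\Sigma\ell\geq\frac{q^2}{\ell'K\ell}\geq\frac{q}{1+\Delta(b_s)} .
\]
Combining these bounds,
\[
\frac12\leq KL(\pi_1\|\pi_0)\leq\frac q2\,E_{M_1}\frac{\Delta(b_s)}{1+\Delta(b_s)}\leq2\lambda s^2r=\frac{1250\,\lambda r^3}{a^2\delta^2}.
\]
Hence $r\geq(a^2/2500)^{1/3}(\delta^2/\lambda)^{1/3}$. $\square$

\subsection{Assumption G for i.i.d.\ data}\label{aG}

Let $Q:=EZ_iZ_i'$ and $\Omega:=E(V_iV_i'\otimes Z_iZ_i')$, and put $\Sigma_n:=(I_p\otimes Q^{-1})\Omega(I_p\otimes Q^{-1})$. Let $\wh\Sigma_n$ be its sample analogue based on least squares residuals. The eigenvalue bounds follow from (\ref{iid}). All rates below are uniform over (\ref{iid}).

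By the inequality of von Bahr and Esseen (1965), the sample means of $Z_iZ_i'$ and $V_iV_i'\otimes Z_iZ_i'$ are within $O_p(n^{-\nu/(2+\nu)})$ of $Q$ and $\Omega$. The residuals differ from $V_i$ by $n^{-1/2}(X_n-M_n)'Z_i$, where $X_n-M_n=O_p(1)$. By the Cauchy-Schwarz inequality and the bound on $E\|Z_i\|^4$, using residuals changes the second sample mean by $O_p(n^{-1/2})$. Thus $\wh\Sigma_n-\Sigma_n=O_p(n^{-\nu/(2+\nu)})$.

Let $J_n:=n^{-1/2}\sum_iV_i\otimes Z_i$ and $J\sim N(0,\Omega)$. Lindeberg's replacement argument gives $|Ef(J_n)-Ef(J)|\leq C\|f\|_{C^3}n^{-\nu/2}$. Smoothing the indicator of any Borel set at scale $\epsilon\leq1$ gives $\|f\|_{C^3}\leq C\epsilon^{-3}$. Taking $\epsilon=n^{-\nu/8}$ shows that the Prokhorov distance between the two laws is $O(n^{-\nu/8})$. By Strassen's (1965) theorem, there is a coupling with $J_n-J=O_p(n^{-\nu/8})$.

Since $vec(X_n-M_n)=(I_p\otimes(Z'Z/n)^{-1})J_n$, we may take $vec(\zeta_n):=(I_p\otimes Q^{-1})J$. All errors decay polynomially, so Assumption G holds with $h_n=h_0/\ln n$. $\square$

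\subsection{Proof of Theorem \ref{t3}}\label{a3}

It suffices to argue along an arbitrary sequence of DGPs. Take $(U,S)$ independent of the sample and of $\zeta_n$, and define the ideal counterparts of (\ref{jit}) by
\[
\Sigma_n^\circ:=\Sigma_n+h_nU,\qquad X_n^\circ:=M_n+\zeta_n+h_n^{1/2}S .
\]
Then $\Sigma_n^\circ$ is independent of the sample, and $X_n^\circ\mid\Sigma_n^\circ\sim N(M_n,\Sigma_n^\circ)$.

The pair $(\Sigma_n^*,X_n^*)$ is obtained from the same formulas by shifting $(U,S)$ by
\[
z_n:=\big((\wh\Sigma_n-\Sigma_n)/h_n,\ (X_n-M_n-\zeta_n)/h_n^{1/2}\big)\to_p0 .
\]
The pair $(U,S)$ has a fixed Lebesgue density $f$ on the product of the space of symmetric matrices and $\R^{k\times p}$. The function $g(z):=\frac12\int|f(x-z)-f(x)|\,dx$ is bounded by one, and it tends to zero as $z\to0$ by continuity of translation in $L^1$.

Conditioning on the sample and $\zeta_n$ shows that the laws of $(\text{sample},\Sigma_n^*,X_n^*)$ and $(\text{sample},\Sigma_n^\circ,X_n^\circ)$ are within $Eg(z_n)\to0$ in total variation. Appending the output of Steps 1--3 does not increase this distance. Let $(\wt X_n^\circ,K_n^\circ)$ be that output for the ideal pair.\medskip

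\noindent\textbf{Parts (a) and (b).} Under the null, Theorem \ref{t1}(a) gives $E[\varphi(\wt X_n^\circ,K_n^\circ)\mid\Sigma_n^\circ]\leq\alpha$. Put $\bar\omega_n:=E\omega_n(\Sigma_n^\circ)$. Since $\psi_n$ is independent of $\Sigma_n^\circ$, the rejection probability of the test in (b) is at most
\[
\bar\omega_n\alpha+(1-\bar\omega_n)E\psi_n+Eg(z_n)\leq\alpha+o(1).
\]
Part (a) is the case $\omega_n\equiv1$.\medskip

\noindent\textbf{Part (c).} The matrices $\Sigma_n^\circ$ lie in a fixed compact set of pd matrices. Hence $\delta(\Sigma_n^\circ)$ is bounded, and Step 1 changes singular values by factors bounded away from zero and infinity. Along an AKP sequence, $\delta(\Sigma_n^\circ)\to0$ uniformly in $U$, by continuity. If $s_{p-1}(M_n)\to\infty$, the standardized $\lambda$ diverges uniformly in $U$. In either case $L\to0$.

Apply Theorem \ref{t1}(c) conditionally on $U$, and transfer the result by the total variation bound. This proves the claim with $AR_n$ replaced by the criterion $AR_n^*$ computed from $(X_n^*,\Sigma_n^*)$. Finally, $X_n^*-X_n$ and $\Sigma_n^*-\wh\Sigma_n$ are $o_p(1)$, so
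\[
|AR_n^*(b)^{1/2}-AR_n(b)^{1/2}|\leq o_p(1)\,(1+AR_n(b)^{1/2})
\]
uniformly in $b$. This completes the proof. $\square$

\subsection{Proofs of the corollaries}\label{aC}

We first recall the GKMC bound in the Gaussian KP model. After standardizing and rotating the columns, the data under $H_0$ are $(g,D)$, where $g\sim N(0,I_k)$ is independent of $D\in\R^{k\times m_W}$, and $D$ has full column rank almost surely. Then
\[
\kappa_p\leq\inf_x\frac{\|g-Dx\|^2}{1+\|x\|^2}\leq\min_x\|g-Dx\|^2\sim\chi^2_{k-m_W}.
\]

\noindent\textbf{Proof of Corollaries \ref{cAR} and \ref{cLR}.} The size statements follow from Theorem \ref{t3}(a). By the Courant-Fischer theorem,
\[
\kappa_j=\min_{\dim\mathcal V=p-j+1}\ \max_{b\in\mathcal V\setminus\{0\}}\wt{AR}_n(b).
\]
Truncation at $c$ commutes with infima and suprema. Under either condition of Theorem \ref{t3}(c), each $\kappa_j\wedge c$ and each truncated restricted infimum therefore differs by $o_p(1)$ from the same functional of $AR_n$.

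Along an AKP sequence, the criterion based on $X_n$ and a consistent KP estimator equals $AR_n(b)(1+o_p(1))$, uniformly in $b$. The function $c_{1-\alpha}$ is continuous and has a finite limit at infinity. This proves Corollary \ref{cAR}(b).

If $s_{p-1}(M_n)\to\infty$, the min-max value of $AR_n$ over planes is at least $s_{p-1}(X_n)^2/\|\wh\Sigma_n\|$, which diverges in probability. Hence $\kappa_1\geq\kappa_{p-1}\to_p\infty$. By interlacing, the hypothesis of Corollary \ref{cAR}(c) implies $s_{p-1}(M_n)\to\infty$, so that part follows. If $s_p(M_n)\to\infty$, the same argument gives $\kappa_p\to_p\infty$, which proves Corollary \ref{cAR}(d).

For the LR test, $M_nb=0$ at the true $b$ under both the null and the alternative. Thus $\min_bAR_n(b)=O_p(1)$, and $\kappa_p=O_p(1)$ along the sequences considered. It follows that $LR\wedge c$ differs by $o_p(1)$ from its counterpart in Corollary \ref{cLR}(b) or (c), for every $c$. The critical value is bounded, so it affects $D_n\wedge1$ only on a bounded range of $LR$. On that range, the truncated conditioning statistics agree up to $o_p(1)$ in case (b), while $\kappa_{p-1}-LR$ diverges in probability in case (c). Both equivalences follow. $\square$\medskip

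\noindent\textbf{Proof of Corollary \ref{cND}.} By Markov's inequality and Theorem \ref{t3}(a),
\[
P(\bar\varphi_n\geq\alpha'/\alpha)\leq(\alpha/\alpha')E\bar\varphi_n\leq\alpha+o(1),
\]
uniformly under the null. For the second claim, $E|\bar\varphi_n-\psi_n|\leq E|\varphi(\wt X_n,K_n)-\psi_n|\to0$. The result follows because $\psi_n\in\{0,1\}$ and $0<\alpha'/\alpha<1$. $\square$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D.W.K. (2017). Identification-robust subvector inference. Cowles Foundation Discussion Paper, Yale University.

Chaudhuri, S. and E. Zivot (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics} 164, 239--251.

Dufour, J.-M. and M. Taamouti (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. \emph{Econometrica} 73, 1351--1365.

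Guggenberger, P., F. Kleibergen, and S. Mavroeidis (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. \emph{Quantitative Economics} 10, 487--526.

Guggenberger, P., F. Kleibergen, and S. Mavroeidis (2024). A powerful subvector Anderson-Rubin test in linear instrumental variables regression with conditional heteroskedasticity. \emph{Econometric Theory} 40. arXiv:2103.11371.

Guggenberger, P., F. Kleibergen, S. Mavroeidis, and L. Chen (2012). On the asymptotic sizes of subset Anderson-Rubin and Lagrange multiplier tests in linear instrumental variables regression. \emph{Econometrica} 80, 2649--2666.

Hansen, O.H. and E.N. Torgersen (1974). Comparison of linear normal experiments. \emph{Annals of Statistics} 2, 367--373.

Hoekstra, J. and F. Windmeijer (2026). Best feasible conditional critical values for a more powerful subvector Anderson-Rubin test. arXiv:2601.17843.

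Inoue, A., \`O. Jord\`a, and G.M. Kuersteiner (2025). Uniform validity of the subset Anderson-Rubin test under heteroskedasticity and nonlinearity. arXiv:2507.01167.

Kleibergen, F. (2021). Efficient size correct subset inference in homoskedastic linear instrumental variables regression. \emph{Journal of Econometrics} 221, 78--96.

Leiner, J., B. Duan, L. Wasserman, and A. Ramdas (2025). Data fission: splitting a single data point. \emph{Journal of the American Statistical Association} 120. arXiv:2112.11079.

Londschien, M. and P. B\"uhlmann (2026). Weak-instrument-robust subvector inference in instrumental variables regression: a subvector Lagrange multiplier test and properties of subvector Anderson-Rubin confidence sets. \emph{Journal of Econometrics}, accepted. arXiv:2407.15256.

Meinshausen, N., L. Meier, and P. B\"uhlmann (2009). P-values for high-dimensional regression. \emph{Journal of the American Statistical Association} 104, 1671--1681.

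Moreira, M.J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71, 1027--1048.

Rasines, D.G. and G.A. Young (2023). Splitting strategies for post-selection inference. \emph{Biometrika} 110, 597--614.

Stein, C. (1945). A two-sample test for a linear hypothesis whose power is independent of the variance. \emph{Annals of Mathematical Statistics} 16, 243--258.

Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Annals of Mathematical Statistics} 36, 423--439.

Tian, X. and J. Taylor (2018). Selective inference with a randomized response. \emph{Annals of Statistics} 46, 679--710.

von Bahr, B. and C.-G. Esseen (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\leq r\leq2$. \emph{Annals of Mathematical Statistics} 36, 299--303.

\endgroup
\end{document}
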